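\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Cor{\operatorname{Cor}}
\def\osc{\operatorname{osc}}
\def\diam{\operatorname{diam}}
\def\id{\operatorname{id}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\vep{\varepsilon}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ex{{\mathbf e}}

\title[Optimal decay of correlations]{The optimal rate of decay of correlations
for maximal measures of maps derived from Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

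\begin{document}

\begin{abstract}
F.~Yang and J.~Yang proved that the maximal measure of a $C^1$ derived from Anosov
diffeomorphism of $\TT^3$ mixes H\"older observables at some exponential rate, depending
on the map. We show that $C^\gamma$ observables always mix at least at the rate
$\kappa^{\min\{\gamma,1\}}$, where $\kappa<1$ is the modulus of the center eigenvalue of
the linear part or of its inverse. This rate is optimal in every isotopy class and for
every $0<\gamma\le\infty$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

In 1978 Ma\~n\'e~\cite{M} deformed a linear Anosov map of $\TT^3$ into a robustly
transitive diffeomorphism which is only partially hyperbolic. Since then it has been
a recurring question how much such a map remembers of its linear part.

We call a $C^1$ diffeomorphism $f$ of $\TT^3$ \emph{partially hyperbolic} if $df$
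preserves a continuous splitting $E^s\oplus E^c\oplus E^u$ into line bundles such that,
for some Riemannian metric and every $x$,
$$
\|df|_{E^s_x}\|<\|df|_{E^c_x}\|<\|df|_{E^u_x}\|
\quad\text{and}\quad
\|df|_{E^s_x}\|<1<\|df|_{E^u_x}\|.
$$
Given a linear Anosov map $A$, the set $\cD(A)$ of \emph{derived from Anosov
diffeomorphisms} consists of the $C^1$ partially hyperbolic diffeomorphisms isotopic to
$A$. If it is not empty, the eigenvalues of $A$ are real, with distinct moduli
$\kappa_1<\kappa_2<\kappa_3$ \cite[Proposition 3.3]{HP}. Passing to inverses only
exchanges the two observables in a correlation, so we assume throughout that
$$
\kappa_1<\kappa_2<1<\kappa_3 .
$$
Note that $\kappa_1\kappa_2\kappa_3=1$. We write $\cD_0(A)$ for the open set of Anosov
elements of $\cD(A)$.

Each $f\in\cD(A)$ has a unique measure of maximal entropy $\nu_f$, its \emph{maximal
measure} (Ures~\cite{U}; see also \cite{HP}). Put
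$$
\Cor_n(\phi,\psi)=\int(\phi\circ f^n)\,\psi\,d\nu_f-\int\phi\,d\nu_f\int\psi\,d\nu_f .
$$
For $0<\gamma\le\infty$, the \emph{mixing rate} $\tau_\gamma(f)$ is the infimum of all
$\tau>0$ such that $\Cor_n(\phi,\psi)=O(\tau^n)$ for every $\phi,\psi\in C^\gamma(\TT^3)$.
The main theorem of F.~Yang and J.~Yang~\cite{YY} says that $\tau_\gamma(f)<1$. Their
rate comes from a coupling argument; it is not explicit and it depends on $f$.
Ures, Viana, F.~Yang and J.~Yang~\cite{UVYY} extended that argument to a class of maps
which factor over Anosov, again without an explicit rate. For other approaches to
exponential mixing of maximal measures, see \cite{CN,BCS}.

Explicit rates are known for smooth Anosov maps and smooth observables. On $\TT^2$ the
rate is at most $e^{-h_{top}}$, by work of Baladi~\cite{Ba}, Forni~\cite{Fo} and
Butterley, Kiamari, Liverani~\cite{BKL}. On tori of any dimension, Galli~\cite{Ga} bounds
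it by the weakest hyperbolicity rate of $f$. For $f\in\cD_0(A)$ this last bound is never
below $\kappa_2$, and it tends to $1$ as $f$ loses hyperbolicity.

We show that a single rate, determined by $A$, holds on all of $\cD(A)$.

\begin{main}\label{t.upper}
For every $C^1$ diffeomorphism $f\in\cD(A)$ and every $0<\gamma\le1$ there is $C>0$ such
that, for all $\phi,\psi\in C^\gamma(\TT^3)$ and $n\ge1$,
$$
|\Cor_n(\phi,\psi)|\le C\,\|\phi\|_\gamma\|\psi\|_\gamma\,\kappa_2^{\gamma n}.
$$
\end{main}

The linear map mixes strictly faster than this (Remark~\ref{r.linear}). Nevertheless the
constant $\kappa_2^\gamma$ cannot be lowered, even for small smooth perturbations of $A$.

\begin{main}\label{t.smooth}
For every $\vep>0$, every $C^\infty$ neighborhood of $A$ contains some $f\in\cD_0(A)$ such
that $\tau_\gamma(f)\ge e^{-\vep}\kappa_2^\gamma$ for all $0<\gamma\le1$.
\end{main}

Smoother observables do not improve on the rate $\kappa_2$, and among Anosov maps this
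rate is the typical one. Let $(t_1,t_2,t_3)$ be the standard coordinates of $\TT^3$.

\begin{main}\label{t.generic}
For every $f$ in a $C^1$ residual subset of $\cD_0(A)$, there are
$\phi\in\{\cos2\pi t_1,\sin2\pi t_1\}$ and $\psi\in\{\cos2\pi t_2,\sin2\pi t_2\}$ such that
$$
\limsup_{n\to\infty}|\Cor_n(\phi,\psi)|^{1/n}=\kappa_2 .
$$
\end{main}

Together, the three theorems give the optimal rate for the class $\cD(A)$:
$$
\sup_{f\in\cD(A)}\tau_\gamma(f)=\kappa_2^{\min\{\gamma,1\}}
\qquad\text{for every }0<\gamma\le\infty .
$$
For $\gamma\ge1$ the supremum is attained. We do not decide whether it is attained for
$\gamma<1$, nor whether $C^\infty$ maps approach it for $\gamma>1$.

\subsection{Sketch of proof}

The Franks semiconjugacy $h$ from $f$ to $A$ is invertible almost everywhere, because only
countably many of its fibers on a center leaf can have positive length \cite{BFSV,U}.
We make this observation quantitative. Lengths add up along one dimensional leaves, so the
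preimage of a center or unstable segment of length $r$ has length $O(r)$ \emph{on average}.
Domination then controls the strong stable direction (Section~\ref{s.preimages}).
Thus $\phi\circ h^{-1}$, although it may be discontinuous, has small mean oscillation, in a
sense close to Keller's generalized bounded variation~\cite{Ke}. In Section~\ref{s.linear}
we estimate the correlations of such functions under $A$ by a Littlewood--Paley
decomposition. This proves Theorem~\ref{t.upper}.

The lower bounds come from \emph{arithmetic sets}. These are large invariant sets near
which a center coordinate, taken modulo $1$, is multiplied by an integer under an iterate
of $f^{-1}$. The position of a point along the strong stable direction then has no effect
on this coordinate. In Section~\ref{s.lower} we turn this relation into a large
correlation, using the positivity of the Fej\'er kernel to exclude cancellation by the
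other orbits. Arithmetic sets are constructed in Section~\ref{s.construction}. For
Theorem~\ref{t.generic} the construction starts from the affine horseshoes of Avila,
Crovisier and Wilkinson~\cite{ACW}.

\section{Preliminary}

Let $e_1,e_2,e_3$ be unit eigenvectors of $A$, with $Ae_i=\pm\kappa_ie_i$. They span
$E^s_A,E^c_A,E^u_A$ respectively. For $x=\sum x_ie_i$ put $|x|=\max|x_i|$, and let $B^{cs}$
and $B^u$ be the closed unit balls of $E^{cs}_A=E^s_A\oplus E^c_A$ and $E^u_A$. The Haar
probability on $\TT^3$ is denoted by $\omega$ or $dx$, and the length of an arc $J$ by
$\ell(J)$. Functions may be complex valued. We write $\|\cdot\|_0$ for the supremum norm
and $\|\cdot\|_\gamma$ for the $C^\gamma$ norm; in particular $\|\cdot\|_1$ is the $C^1$
norm. The positive constants $c,C$ may change from line to line.

\subsection{Dynamical coherence}

Let $f\in\cD(A)$. We use the same symbols for $f$ and its foliations as for their lifts to
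$\RR^3$. Franks~\cite{Fr} provides a continuous surjection $H:\RR^3\to\RR^3$ such that
$H\circ f=A\circ H$ and $H-\id$ is $\ZZ^3$-periodic. The induced map $h$ of $\TT^3$
satisfies $h_*\nu_f=\omega$ (see \cite{U} and \cite[Remark 2.2]{YY}).

The following facts are due to Potrie~\cite{P}, Hammerlindl, Potrie~\cite{HP} and
Ures~\cite{U}. Items (a)--(c) are collected in \cite[Proposition 2.1]{YY}, and item (d) is
\cite[Theorem 3.5]{HP} applied to $f^{-1}$.

\begin{proposition}\label{p.structure}
Every $f\in\cD(A)$ has invariant foliations $\cF^*$ tangent to $E^*$, for $*=s,c,u,cs,cu$.
In $\RR^3$ they satisfy:
\begin{itemize}
\item[(a)] $H(\cF^*(y))\subset H(y)+E^*_A$ for $*=c,cs,cu$, and $H$ maps $\cF^u(y)$
bijectively onto $H(y)+E^u_A$;
\item[(b)] each fiber $H^{-1}(x)$ is a point or a compact center arc;
\item[(c)] an arc of $\cF^s$, $\cF^c$ or $\cF^u$ with endpoints $y,z$ has length at most
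$C(1+|y-z|)$;
\item[(d)] each leaf of $\cF^s$ meets each leaf of $\cF^{cu}$ exactly once.
\end{itemize}
\end{proposition}

\begin{lemma}\label{l.arcs}
Let $I$ be a compact segment. If $I\subset x+E^c_A$, then $H^{-1}(I)$ is a center arc. If
$I\subset x+E^u_A$ and $H^{-1}(x)$ is a point, then $H^{-1}(I)$ is an unstable arc. In both
cases $\ell(H^{-1}I)\le C(1+\ell(I))$.
\end{lemma}

\begin{proof}
By (a), $H$ sends a center leaf into a line. This map is proper by (c), and its fibers are
points or arcs by (b). So it is monotone and onto. By (b) again, the leaf is the full
preimage of the line. In the second case, (a) shows that every unstable leaf which meets
$H^{-1}(x+E^u_A)$ contains the point $H^{-1}(x)$. Hence there is only one such leaf, and
$H$ maps it homeomorphically onto the line. The bound on the length follows from (c),
since $H-\id$ is bounded.
\end{proof}

\subsection{The Anosov case}\label{ss.anosov}

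If $f\in\cD_0(A)$, then $h$ is a homeomorphism \cite{Fr,Man} and $E^{cs}$ is uniformly
contracted. Moreover, $h^{-1}$ is H\"older with an exponent $\alpha\in(0,1]$ which can be
chosen constant in a $C^1$ neighborhood of $f$. We recall the standard reason. If
$|x-x'|\le\delta\kappa_3^{-j}$ with $\delta$ small, the $A$-orbits of $x,x'$ stay
$\delta$-close from time $-j$ to time $j$. Then the $f$-orbits of $h^{-1}x,h^{-1}x'$ stay
close as well. So these two points are at distance $O(\theta^j)$, where $\theta<1$ depends
only on the hyperbolicity rates of $f$.

By structural stability, $\nu_f$ varies continuously with $f\in\cD_0(A)$ in the weak$^*$
topology.

\section{Correlations of the linear map}\label{s.linear}

For a bounded Borel function $u$ on $\TT^3$, write $\osc(u,E)=\sup_{y,z\in E}|u(y)-u(z)|$.
For $j\ge0$ define the mean oscillations
$$
S_j(u)=\int\osc(u,x+A^jB^{cs})\,dx,\qquad
U_j(u)=\int\osc(u,x+A^{-j}B^{u})\,dx .
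$$
Suprema of this kind are measurable in $x$, since their superlevel sets are analytic.
The oscillation on a connected union of finitely many closed sets is at most the sum of
the oscillations on these sets. Hence, for $R\ge1$,
\begin{equation}\label{e.chain}
\begin{aligned}
\int\osc(u,x+RA^jB^{cs})\,dx&\le\lceil R\rceil^2S_j(u),\\
\int\osc(u,x+RA^{-j}B^{u})\,dx&\le\lceil R\rceil\, U_j(u).
\end{aligned}
\end{equation}

\begin{proposition}\label{p.linear}
There is $C>0$, depending only on $A$, such that for all bounded Borel functions $u,v$ and
all $n\ge1$,
$$
\Big|\int(u\circ A^n)v-\int u\int v\Big|
\le C\Big(S_n(u)\|v\|_0+\sum_{j=1}^nS_{n-j}(u)U_j(v)+\|u\|_0U_n(v)\Big).
$$
\end{proposition}

Each term of the sum is a product of two $L^1$ quantities. H\"older's inequality does not
give such a bound, so we use the following consequence of transversality.

\begin{lemma}\label{l.product}
Let $F,G\ge0$ be bounded Borel functions, and put $F^*(x)=\sup_{x+B^{cs}}F$ and
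$G^*(x)=\sup_{x+B^u}G$. Then $\int FG\le C\int F^*\int G^*$.
\end{lemma}

\begin{proof}
We have $F(z)G(z)\le F^*(z+a)G^*(z+b)$ for all $a\in B^{cs}$ and $b\in B^u$. Averaging over
$z,a,b$ and setting $x=z+a$ gives
$$
\int FG\le C\int F^*(x)\int_{B^{cs}}\int_{B^u}G^*(x+b-a)\,db\,da\,dx .
$$
The box $x+B^u-B^{cs}$ covers the torus a bounded number of times, so the inner double
integral is at most $C\int G^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.linear}]
Take $\eta>0$ so small that $k=0$ is the only vector of $\ZZ^3$ with $|k\cdot e_i|\le\eta$
for $i=1,2,3$. Identify $E^{cs}_A$ with $\RR^2$ and $E^u_A$ with $\RR$ by means of the
$e_i$. Choose Schwartz functions $\rho$ on $E^{cs}_A$ and $\rho'$ on $E^u_A$, of integral
one, whose Fourier transforms are supported in $[-\eta,\eta]^2$ and $[-\eta,\eta]$. Set
$$
P_ju(x)=\int u(x+A^ja)\rho(a)\,da,\qquad Q_jv(x)=\int v(x+A^{-j}b)\rho'(b)\,db .
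$$
These operators preserve the mean. The frequencies $k$ of $(P_iu)\circ A^i$ satisfy
$|k\cdot e_1|,|k\cdot e_2|\le\eta$. Those of $(Q_jv)\circ A^{-j}$ and of
$(Q_{j-1}v)\circ A^{-j}$ satisfy $|k\cdot e_3|\le\eta$. Write
$$
\langle u,v\rangle=\int(u\circ A^n)v=\int(u\circ A^{n-j})(v\circ A^{-j}).
$$
By Parseval's identity and the choice of $\eta$,
$$
\langle P_nu,Q_0v\rangle=\int u\int v
\quad\text{and}\quad
\langle P_{n-j}u,Q_jv-Q_{j-1}v\rangle=0\quad(1\le j\le n).
$$
Since $v=Q_0v+\sum_{j=1}^n(Q_jv-Q_{j-1}v)+(v-Q_nv)$, the difference
$\langle u,v\rangle-\int u\int v$ equals
\begin{equation}\label{e.telescope}
\langle u-P_nu,Q_0v\rangle+\sum_{j=1}^n\langle u-P_{n-j}u,Q_jv-Q_{j-1}v\rangle
+\langle u,v-Q_nv\rangle .
\end{equation}

Let $F_i=|u-P_iu|\circ A^i$ and $G_j=(|v-Q_jv|+|v-Q_{j-1}v|)\circ A^{-j}$. In the notation
of Lemma~\ref{l.product},
\begin{align*}
F_i^*(x)&\le\int|\rho(a)|\osc\big(u,A^ix+(1+|a|)A^iB^{cs}\big)\,da,\\
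G_j^*(x)&\le2\int|\rho'(b)|\osc\big(v,A^{-j}x+(1+\kappa_3|b|)A^{-j}B^u\big)\,db .
\end{align*}
By \eqref{e.chain}, $\int F_i^*\le CS_i(u)$ and $\int G_j^*\le CU_j(v)$. So the first and
last terms of \eqref{e.telescope} are bounded in modulus by $CS_n(u)\|v\|_0$ and
$C\|u\|_0U_n(v)$. The $j$-th term of the sum is bounded by $\int F_{n-j}G_j$, which is at
most $CS_{n-j}(u)U_j(v)$ by Lemma~\ref{l.product}.
\end{proof}

\begin{remark}\label{r.linear}
One has $\tau_\gamma(A)\le(\kappa_1^2\kappa_2)^{\gamma/3}<\kappa_2^\gamma$ for
$0<\gamma\le1$. Indeed, the characteristic polynomial of $A$ is irreducible, so
$\prod_i(k\cdot e_i)$ is a multiple of a norm form and is bounded away from zero on
$\ZZ^3\setminus\{0\}$. For $k\neq0$ and $k'=(A^T)^nk$ this gives
$c\le|k|\,(\kappa_2^{-n}|k||k'|)^{1/2}\,\kappa_3^{-n}|k'|$, that is,
$|k||k'|\ge c(\kappa_1^2\kappa_2)^{-n/3}$. Now apply the Cauchy--Schwarz inequality to the
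Fourier series, using that $C^\gamma$ embeds in the Sobolev spaces of order less
than~$\gamma$.
\end{remark}

\section{Average size of preimages}\label{s.preimages}

In this section $f$ is any element of $\cD(A)$. The diameters and lengths integrated over
$\TT^3$ below are periodic and upper semicontinuous functions of $x$.

\begin{proposition}\label{p.size}
The fiber $H^{-1}(x)$ is a point for almost every $x$. Moreover, there is $C>0$ such that
for all $j\ge0$,
$$
\int\diam H^{-1}(x+A^jB^{cs})\,dx\le C\kappa_2^j,\qquad
\int\diam H^{-1}(x+A^{-j}B^{u})\,dx\le C\kappa_3^{-j}.
$$
\end{proposition}

The map $H$ need not preserve the strong stable foliation. We therefore compare stable
arcs with center arcs.

\begin{lemma}\label{l.domination}
For every $R>0$ there is $C>0$ with the following property. If a stable arc $I$ with
$\ell(I)\le R$ meets a center arc $J$ with $\ell(J)\ge1$, then $\ell(f^nI)\le C\ell(f^nJ)$
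for all $n\ge0$.
\end{lemma}

\begin{proof}
We use the metric from the definition of partial hyperbolicity. Take $\delta>0$ such that
$\|df|_{E^s_p}\|\le\|df|_{E^c_q}\|$ whenever $d(p,q)\le2\delta$. Take $n_0=n_0(R)$ such
that $\ell(f^nI)\le\delta$ for $n\ge n_0$. The ratios $r_n=\ell(f^nI)/\ell(f^nJ)$ satisfy
$r_0\le R$ and $r_{n+1}\le Dr_n$, where $D=\sup\|df^{-1}\|>1$.

Let $n\ge n_0$. If $\ell(f^nJ)\ge\delta$, then $r_n\le1$, so $r_{n+1}\le D$. Otherwise
every point of $f^nI$ is within $2\delta$ of every point of $f^nJ$, so $r_{n+1}\le r_n$.
Thus $r_n\le\max\{D,RD^{n_0}\}$ for all $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.size}]
Let $J(x,r)=H^{-1}(x+[-r,r]e_2)$. A given point belongs to $J(x+se_2,r)$ for a set of $s$
of measure at most $2r$. By Fubini's theorem and Lemma~\ref{l.arcs},
\begin{equation}\label{e.fubini}
\int_0^1\ell(J(x+se_2,r))\,ds\le2r\,\ell(J(x,1+r))\le Cr(1+r).
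\end{equation}
Integrate in $x$. As $\omega$ is translation invariant, we get
\begin{equation}\label{e.center}
\int\ell(J(x,r))\,dx\le Cr(1+r).
\end{equation}
Letting $r\to0$, we see that almost every fiber is a point. If $H^{-1}(x)$ is a point,
Lemma~\ref{l.arcs} allows us to repeat \eqref{e.fubini} with $e_3$ in place of $e_2$.
Taking $r=\kappa_3^{-j}$, bounding diameters by lengths and integrating in $x$, we obtain
the second inequality of the proposition.

For the first one, fix $x$ and $y\in H^{-1}(A^{-j}x)$, and let
$z\in H^{-1}(A^{-j}x+B^{cs})$. Then $|y-z|\le C$. Let $w$ be the point of
$\cF^s(z)\cap\cF^{cu}(y)$. By transversality $w$ is a continuous function of $(y,z)$, and
this function commutes with integer translations. So $|w-y|\le C$. By
Proposition~\ref{p.structure}(a),
$$
H(w)\in(H(z)+E^{cs}_A)\cap(H(y)+E^{cu}_A)=A^{-j}x+E^c_A .
$$
Hence there is $R$, depending only on $f$, such that $J=J(A^{-j}x,R)$ contains $y$ and $w$
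and has length at least $1$. By Proposition~\ref{p.structure}(c) we may also assume that
the stable arc from $w$ to $z$ has length at most $R$. Lemma~\ref{l.domination} gives
$$
d(f^jy,f^jz)\le C\ell(f^jJ)=C\ell(J(x,R\kappa_2^j)).
$$
The point $f^jz$ is an arbitrary point of $H^{-1}(x+A^jB^{cs})$, so the first inequality
follows from \eqref{e.center}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.upper}]
Let $\sigma$ be a Borel right inverse of $h$. Since $h_*\nu_f=\omega$ and almost every
fiber is a point, $\sigma\circ h=\id$ holds $\nu_f$-almost everywhere. So for
$u=\phi\circ\sigma$ and $v=\psi\circ\sigma$ we have
$$
\Cor_n(\phi,\psi)=\int(u\circ A^n)v-\int u\int v .
$$
By Proposition~\ref{p.size} and Jensen's inequality,
\begin{equation}\label{e.SU}
S_j(u)\le C\|\phi\|_\gamma\kappa_2^{\gamma j},\qquad
U_j(v)\le C\|\psi\|_\gamma\kappa_3^{-\gamma j}.
\end{equation}
Since $(\kappa_2\kappa_3)^{-1}=\kappa_1$, Proposition~\ref{p.linear} yields
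\[
|\Cor_n(\phi,\psi)|\le C\|\phi\|_\gamma\|\psi\|_\gamma
\sum_{j=0}^n\kappa_2^{\gamma(n-j)}\kappa_3^{-\gamma j}
\le\frac{C}{1-\kappa_1^\gamma}\|\phi\|_\gamma\|\psi\|_\gamma\,\kappa_2^{\gamma n}.
\qedhere
\]
\end{proof}

\section{Lower bounds}\label{s.lower}

From now on $f\in\cD_0(A)$. Let $X$ be the continuous unit vector field along $E^c$,
oriented so that $h$ sends its positive direction to that of $e_2$.

\begin{definition}
A compact set $\Lambda$ is \emph{arithmetic} if there are integers $N\ge1$ and $M\ge2$, and
a real $C^1$ function $Y$ on a neighborhood of $\Lambda$, such that $f^N(\Lambda)=\Lambda$,
the derivative $XY$ does not vanish, and
$$
Y\circ f^{-N}\equiv MY\pmod 1\quad\text{near }\Lambda .
$$
Its \emph{exponent} and its \emph{defect} are
$$
\lambda=\frac1N\log M,\qquad \Delta=\lambda-\log\kappa_1-\frac1Nh_{top}(f^N|_\Lambda).
$$
\end{definition}

Theorems~\ref{t.smooth} and~\ref{t.generic} will follow from the next two propositions.

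\begin{proposition}\label{p.lower}
Every element of $\cD_0(A)$ has a $C^1$ neighborhood $\cU$ and a constant $K>0$ with the
following property. If $f\in\cU$ has an arithmetic set with exponent $\lambda$ and defect
less than $\vep$, where $0<\vep<\lambda$, then
$$
\tau_\gamma(f)\ge\kappa_2\,e^{(1-\gamma)\lambda-K\vep}\quad\text{for all }0<\gamma\le1 .
$$
\end{proposition}

\begin{proposition}\label{p.existence}
Let $\vep>0$.
\begin{itemize}
\item[(a)] Every $C^\infty$ neighborhood of $A$ contains a map with an arithmetic set such
that $\Delta<\vep$ and $|\lambda+\log\kappa_2|<\vep$.
\item[(b)] The maps having an arithmetic set with $\Delta<\vep$ are $C^1$ dense in
$\cD_0(A)$.
\end{itemize}
\end{proposition}

Proposition~\ref{p.existence} is proved in Section~\ref{s.construction}. For
Proposition~\ref{p.lower} we need two lemmas.

\subsection{Integration by parts}

Let $J_x=h^{-1}(x+[0,1]e_2)$. By Lemma~\ref{l.arcs}, the formula
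$$
m(E)=\int\ell(E\cap J_x)\,dx
$$
defines a finite Borel measure on $\TT^3$. Write $\partial_2$ for the derivative along
$e_2$.

\begin{lemma}\label{l.parts}
For all $\phi,V\in C^1(\TT^3)$ and $n\ge0$,
$$
|\Cor_n(\phi,(\partial_2V)\circ h)|
=\kappa_2^n\,\Big|\int X\phi\cdot(V\circ h\circ f^{-n})\,dm\Big| .
$$
\end{lemma}

\begin{proof}
Along $J_x$, the function $\phi$ is $C^1$, and $V\circ h$ is continuous and of bounded
variation. Put $u=\phi\circ h^{-1}$. Integration by parts for Stieltjes integrals gives
$$
\int_{J_x}X\phi\cdot(V\circ h)\,d\ell+\int_0^1(u\,\partial_2V)(x+se_2)\,ds
=(uV)(x+e_2)-(uV)(x).
$$
Integrating in $x$, we get
$\int X\phi\cdot(V\circ h)\,dm=-\int u\,\partial_2V\,dx$. Now replace $V$ by
$V\circ A^{-n}$. The lemma follows because
$\partial_2(V\circ A^{-n})=\pm\kappa_2^{-n}(\partial_2V)\circ A^{-n}$ and
$\int\partial_2V\,dx=0$.
\end{proof}

\subsection{Smoothing}

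The observable $(\partial_2V)\circ h$ need not be $C^1$. The next lemma replaces it by one
that is. Let $L=\max\{\sup\|df\|,\sup\|df^{-1}\|\}$, computed in the flat metric.

\begin{lemma}\label{l.smoothing}
There is $C>0$ such that for every $v\in C^1(\TT^3)$ and $k\ge0$ there is
$\psi\in C^1(\TT^3)$ with $\|\psi\|_1\le CL^k\|v\|_1$ and
$$
|\Cor_n(\phi,\psi-v\circ h)|\le C\kappa_2^{n+k/2}\|\phi\|_1\|v\|_1
\quad\text{for all }\phi\in C^1(\TT^3),\ n\ge1 .
$$
\end{lemma}

\begin{proof}
Let $\pi^{cs},\pi^u$ be the projections of the splitting $E^{cs}_A\oplus E^u_A$, and put
$$
H_k=A^k\pi^{cs}f^{-k}+A^{-k}\pi^uf^k .
$$
This $C^1$ map commutes with integer translations. So $\psi=v\circ H_k$ is a function on
$\TT^3$, and $\|\psi\|_1\le CL^k\|v\|_1$. Let $w=\psi\circ h^{-1}-v$. From
$$
H-H_k=A^k\pi^{cs}(H-\id)f^{-k}+A^{-k}\pi^u(H-\id)f^k
$$
and $\kappa_3^{-1}<\kappa_2$ we get $\|w\|_0\le C\kappa_2^k\|v\|_1$.

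Consider the unstable arc $I=H^{-1}(x+[-1,2]e_3)$. By Lemma~\ref{l.arcs},
$\ell(f^{-k}I)\le C$ and $\ell(f^kI)\le C\kappa_3^k$. Hence the path $H_k|_I$ has length
at most $C$, and $s\mapsto w(x+se_3)$ has variation at most $C\|v\|_1$ on $[-1,2]$. The
averaging argument of \eqref{e.fubini} gives $U_j(w)\le C\kappa_3^{-j}\|v\|_1$. Taking the
geometric mean with $U_j(w)\le2\|w\|_0$, we find
$$
U_j(w)\le C\kappa_2^{k/2}\kappa_3^{-j/2}\|v\|_1 .
$$
Apply Proposition~\ref{p.linear} to $\phi\circ h^{-1}$ and $w$, using \eqref{e.SU} with
$\gamma=1$. The lemma follows, since
$\sum_{j\ge0}\kappa_2^{-j}\kappa_3^{-j/2}=\sum_{j\ge0}(\kappa_1/\kappa_2)^{j/2}<\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.lower}}

Here $n$ is a large multiple of $N$, so that $e^{\lambda n}$ is an integer. The constants
$c,C$ may depend on all the data except $n$. Take an open neighborhood $W$ of $\Lambda$,
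with compact closure in the domain of $Y$, on which $Y\circ f^{-N}\equiv MY$. On the open
set $G_n=\bigcap_{i=0}^{n/N}f^{iN}(W)$ we have
\begin{equation}\label{e.relation}
Y\circ f^{-n}\equiv e^{\lambda n}Y\pmod1 .
\end{equation}

\smallskip\noindent\emph{Step 1: $m(G_n)\ge e^{-\vep n}$ for infinitely many $n$.}
Fix $\vep'\in(\Delta,\vep)$ and a small $\delta>0$. For $p\in h(\Lambda)$ consider the box
$$
\Pi_p=p+\delta(A^nB^{cs}+B^u).
$$
For $0\le i\le n$, the set $A^{-i}\Pi_p$ lies within $\delta$ of $A^{-i}p$. So
$h^{-1}\Pi_p\subset G_n$ if $\delta$ is small. Also, the boxes are disjoint when $p$ ranges
over an $(n/N,3\delta)$-separated set for $A^{-N}$. By the definition of topological
entropy, if $\delta$ is small then for infinitely many $n$ we get at least
$\kappa_1^{-n}e^{(\lambda-\vep')n}$ disjoint boxes.

Each $\Pi_p$ is a union of segments parallel to $e_2$, of length $2\delta\kappa_2^n$. Let
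$J$ be the preimage of one of them under $h$. Then $f^{-n}J\subset W$ is the preimage of a
segment of length $2\delta$, so $\ell(f^{-n}J)\ge c$. On $W$, the function $|XY|$ is bounded
and bounded away from zero. Thus \eqref{e.relation} gives
$$
c\le\int_{f^{-n}J}|dY|=e^{\lambda n}\int_J|dY|\le Ce^{\lambda n}\ell(J).
$$
The segment $x+[0,1]e_2$ contains one of these segments whenever
$$
x\in p+[-\delta\kappa_1^n,\delta\kappa_1^n]e_1+[-2\delta,-\delta]e_2+[-\delta,\delta]e_3,
$$
and this set has volume $c\kappa_1^n$. Hence
$m(h^{-1}\Pi_p)\ge c\kappa_1^ne^{-\lambda n}$. Summing over the boxes, we get
$m(G_n)\ge ce^{-\vep'n}\ge e^{-\vep n}$ once $n$ is large. We consider only such $n$ below.

\smallskip\noindent\emph{Step 2: a large Fourier mode.}
Take a real smooth function $\chi$, compactly supported in the domain of $Y$, such that
$|\chi|\le1$, $|\chi|=1$ on $W$, and $\chi\cdot XY\ge0$. Put $\ex(t)=e^{2\pi it}$ and, for
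$q\in\ZZ$,
$$
\Psi_q=\chi^2\,\ex(-qY),\qquad
I_q=\int\chi\cdot XY\cdot\ex(qe^{\lambda n}Y)\cdot(\Psi_q\circ f^{-n})\,dm .
$$
The Fej\'er kernel $\sum_{|q|<Q}(1-|q|/Q)\ex(qt)$ is nonnegative, and it equals $Q$ at the
integers. So \eqref{e.relation} and Step 1 give
$$
\sum_{|q|<Q}\Big(1-\frac{|q|}Q\Big)I_q\ge cQ\,m(G_n)\ge cQe^{-\vep n}.
$$
Take $Q=\lceil e^{2\vep n}\rceil$. Since $|I_0|\le C$, there is $q$ with
$1\le|q|\le e^{2\vep n}$ and $|I_q|\ge ce^{-\vep n}$. Define
$$
\phi=\frac{\chi\,\ex(qe^{\lambda n}Y)}{2\pi iqe^{\lambda n}} .
$$
Then $\|\phi\|_0\le e^{-\lambda n}$ and $\|\phi\|_1\le C$, so
\begin{equation}\label{e.phi}
\|\phi\|_\gamma\le Ce^{-(1-\gamma)\lambda n}.
\end{equation}
Moreover $X\phi=\chi\cdot XY\cdot\ex(qe^{\lambda n}Y)+O(e^{-\lambda n})$. As
$\vep<\lambda$, we obtain
\begin{equation}\label{e.mode}
\Big|\int X\phi\cdot(\Psi_q\circ f^{-n})\,dm\Big|\ge ce^{-\vep n}.
\end{equation}

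\smallskip\noindent\emph{Step 3: the second observable.}
Let $\alpha$ be as in Subsection~\ref{ss.anosov}. The function $\Psi_q\circ h^{-1}$ is
bounded by $1$ and is $\alpha$-H\"older with constant $Ce^{2\vep n}$. Mollify it at the
scale $e^{-4\vep n/\alpha}$. This gives a smooth function $V$ such that, with
$v=\partial_2V$,
$$
\|V\circ h-\Psi_q\|_0\le Ce^{-2\vep n},\qquad\|v\|_1\le Ce^{8\vep n/\alpha}.
$$
By \eqref{e.mode} and Lemma~\ref{l.parts},
$|\Cor_n(\phi,v\circ h)|\ge c\kappa_2^ne^{-\vep n}$.

Apply Lemma~\ref{l.smoothing} with the least $k$ such that
$\kappa_2^{k/2}\le e^{-(2+8/\alpha)\vep n}$. The error is at most
$C\kappa_2^ne^{-2\vep n}$. So the resulting function $\psi$ satisfies
$$
|\Cor_n(\phi,\psi)|\ge c\kappa_2^ne^{-\vep n},\qquad\|\psi\|_1\le Ce^{(K-1)\vep n},
$$
provided that
$$
K\ge1+\frac8\alpha+\Big(4+\frac{16}\alpha\Big)\frac{\log L}{|\log\kappa_2|}.
$$
Such a $K$ can be chosen constant on a $C^1$ neighborhood of any given element of
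$\cD_0(A)$.

By \eqref{e.phi}, the norm of the bilinear form $\Cor_n$ on $C^\gamma\times C^\gamma$ is at
least $c(\kappa_2e^{(1-\gamma)\lambda-K\vep})^n$ for infinitely many $n$. On the other
hand, by the uniform boundedness principle this norm is $O(\tau^n)$ for every
$\tau>\tau_\gamma(f)$. This proves the proposition.\qed

\subsection{Proof of the sharpness results}

\begin{proof}[Proof of Theorem~\ref{t.smooth}]
Let $\cU$ and $K$ be given by Proposition~\ref{p.lower} at $A$. Let
$0<\vep_1<\frac12|\log\kappa_2|$ satisfy $(K+1)\vep_1\le\vep$. Apply
Proposition~\ref{p.existence}(a) with $\vep_1$ to get a map $f\in\cU$ in the given
$C^\infty$ neighborhood. Then $\lambda>\vep_1$, and
\[
\tau_\gamma(f)\ge\kappa_2\,e^{(1-\gamma)(-\log\kappa_2-\vep_1)-K\vep_1}
\ge e^{-\vep}\kappa_2^\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.generic}]
For $k\ge1$ let $r_k=\kappa_2e^{-1/k}$. Let $\cO_k$ be the set of $f\in\cD_0(A)$ such that
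$|\Cor_n(\phi_0,\psi_0)|>r_k^n$ for some $n\ge k$ and one of the four pairs
$(\phi_0,\psi_0)$ in the statement. It is open, because $\nu_f$ is continuous in $f$. If
$f\in\bigcap_k\cO_k$, one pair occurs for infinitely many $k$. By Theorem~\ref{t.upper},
this pair satisfies the conclusion. It remains to show that $\cO_k$ is dense.

Let $\cU\subset\cD_0(A)$ be a small nonempty open set, on which Proposition~\ref{p.lower}
holds. The center Lyapunov exponent on an arithmetic set equals $-\lambda$. So $\lambda$ is
bounded away from zero for all arithmetic sets of maps in $\cU$. By
Propositions~\ref{p.existence}(b) and~\ref{p.lower}, there is $f\in\cU$ with
$\tau_1(f)>r_k$. Choose real $\phi,\psi\in C^1$ such that $\Cor_n(\phi,\psi)$ is not
$O(r_k^n)$.

Sine and cosine have no common critical point. Using bilinearity and a partition of unity,
we may therefore assume that for one of the four pairs, $d\phi_0\ne0$ on the support of
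$\phi$ and $d\psi_0\ne0$ on the support of $\psi$. For small $a,b$, the implicit function
theorem gives a diffeomorphism $\Phi(t)=(t_1+\theta_1(t),t_2+\theta_2(t),t_3)$, $C^1$ close
to the identity, with
$$
\phi_0\circ\Phi=\phi_0+a\phi,\qquad\psi_0\circ\Phi=\psi_0+b\psi .
$$
The map $g=\Phi\circ f\circ\Phi^{-1}$ belongs to $\cU$, and $\nu_g=\Phi_*\nu_f$. So the
correlations of $(\phi_0,\psi_0)$ under $g$ are those of $(\phi_0+a\phi,\psi_0+b\psi)$
under $f$. Fix a small $\eta>0$. By bilinearity, these correlations cannot be $O(r_k^n)$
for all four choices $(a,b)\in\{0,\eta\}^2$. For one of these choices, $g\in\cU\cap\cO_k$.
\end{proof}

\section{Construction of arithmetic sets}\label{s.construction}

In this section we prove Proposition~\ref{p.existence}. A \emph{horseshoe} is a transitive,
locally maximal hyperbolic Cantor set. It is conjugate to a transitive subshift of finite
type with positive entropy. It also has a continuation, with conjugate dynamics, for every
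$C^1$ close map.

We call a horseshoe $\Lambda$ of $f\in\cD_0(A)$ \emph{center affine} if there is a real
$C^1$ function $y$ near $\Lambda$ such that $Xy$ does not vanish and
\begin{equation}\label{e.affine}
y\circ f^{-1}=\beta y+b\quad\text{near }\Lambda,
\end{equation}
where $b$ is locally constant and $\beta$ is a constant with $|\beta|>1$. Its exponent is
$\lambda=\log|\beta|$ and its defect is $\lambda-\log\kappa_1-h_{top}(f|_\Lambda)$.

\subsection{Rounding the coefficients}

We start with a standard marker construction.

\begin{lemma}\label{l.marker}
Let $\Lambda$ be a horseshoe and $\vep>0$. For arbitrarily large even $N$ there is a compact
set $\Lambda^*\subset\Lambda$ such that $f^N\Lambda^*=\Lambda^*$, the sets $f^{-j}\Lambda^*$
with $0\le j<N$ are pairwise disjoint, and
$\frac1Nh_{top}(f^N|_{\Lambda^*})>h_{top}(f|_\Lambda)-\vep$.
\end{lemma}

\begin{proof}
We work in the subshift, and denote its entropy by $h_0$. Fix a symbol. Let $\cW_l$ be the
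set of admissible words of length $l$ which begin with this symbol and may be followed by
it. These words can be concatenated freely. Along the multiples of the period of the
subshift, $\#\cW_l=e^{lh_0+o(l)}$. At most $e^{lh_0/2+o(l)}$ of these words are powers of
shorter words. So for large $l$ we can fix $w\in\cW_l$ which is not such a power. Let $\cW'$
be $\cW_l$ with the cyclic permutations of $w$ removed.

For even $k\ge2$ put $N=(k+2)l$. Let $\Lambda^*$ consist of the sequences whose restriction
to each interval $[iN,(i+1)N)$ has the form $w\,w\,w_1\cdots w_k$ with
$w_1,\dots,w_k\in\cW'$. In such a sequence, any occurrence of $ww$ covers a block
$[il,(i+1)l)$. This block is a cyclic permutation of $w$, hence it equals $w$. As $w$ is not
a proper power, the occurrence starts at a multiple of $l$, and therefore at a multiple of
$N$. This proves disjointness. Finally,
$\frac1Nh_{top}(f^N|_{\Lambda^*})=\frac kN\log\#\cW'$, which exceeds $h_0-\vep$ when $l$ and
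$k$ are large.
\end{proof}

\begin{lemma}\label{l.rounding}
Let $r=1$ or $r=\infty$. Suppose that $f\in\cD_0(A)$ has a center affine horseshoe
$\Lambda$, with $f$ and $y$ of class $C^r$. Then there are maps arbitrarily $C^r$ close to
$f$ which have an arithmetic set whose exponent and defect are arbitrarily close to those of
$\Lambda$.
\end{lemma}

\begin{proof}
Take a smooth vector field $Z$ near $\Lambda$ with $Zy>0$. Let $\theta$ be a $C^r$ small
function supported in a fixed small neighborhood of $\Lambda$. The implicit function theorem
gives a diffeomorphism $T(p)=p+t(p)Z(p)$, $C^r$ close to the identity and equal to it off
the support of $\theta$, such that $y\circ T=y+\theta$. By \eqref{e.affine}, the map
$f_\theta=T^{-1}\circ f$ satisfies
\begin{equation}\label{e.perturbed}
y\circ f_\theta^{-1}=\beta(y+\theta)+b
\end{equation}
on a fixed neighborhood of $\Lambda$. For small $\theta$, this neighborhood contains the
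continuation of $\Lambda$, and $dy$ does not vanish on the new center bundle there. We use
this perturbation twice.

First we round the slope. Take a large $N$ and a set $\Lambda^*$ from Lemma~\ref{l.marker}.
Let $M=\lceil\beta^N\rceil$, and let $\beta'$ be the real $N$-th root of $M$ with the sign of
$\beta$. Then $\beta'\to\beta$ as $N\to\infty$. Let $\theta=(\beta'/\beta-1)\zeta y$, where
$\zeta$ is a cutoff function which equals $1$ near $\Lambda$ and does not depend on $N$. By
\eqref{e.perturbed}, the continuation of $\Lambda$ is center affine with constant $\beta'$.
After replacing $f,\Lambda,\Lambda^*,\beta$ by the perturbed objects, we may assume that
$\beta^N=M$.

Next we round the translations. Choose small, pairwise disjoint, compact neighborhoods $W_j$
of the sets $f^{-j}\Lambda^*$, $0\le j<N$. The level sets of $b$ divide the $W_j$ into
finitely many disjoint compact sets. Prescribing a small constant value on each of them, we
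find an arbitrarily $C^r$ small function $\theta$ such that $b'=b+\beta\theta$ takes finitely
many values on $W_j$, all in $\beta^{j+1-N}\mathbb Q$. By \eqref{e.perturbed}, near the
continuation of $\Lambda^*$ we have
$$
y\circ f_\theta^{-N}=My+\sum_{j=0}^{N-1}\beta^{N-1-j}\,b'\circ f_\theta^{-j}.
$$
The sum takes finitely many values, all rational. Let $D$ be a common denominator, and put
$Y=Dy$. Then the continuation of $\Lambda^*$ is an arithmetic set for $f_\theta$. Its
exponent is $\frac1N\log M$, and its entropy is that of $\Lambda^*$. So its exponent and
defect are as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.existence}(a)]
By Katok's theorem (\cite{Ka}; see also \cite{ACW}), $A$ has horseshoes with entropy
arbitrarily close to $h_\omega(A)=-\log\kappa_1-\log\kappa_2$. Cover such a horseshoe by
finitely many small disjoint open sets. On each of them let $y$ be the coordinate $x_2$ of a
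lift to $\RR^3$. Then \eqref{e.affine} holds with $|\beta|=\kappa_2^{-1}$, and the defect is
arbitrarily small. Apply Lemma~\ref{l.rounding} with $r=\infty$.
\end{proof}

\subsection{Horseshoes of small defect}

For a general $f$ we first find a measure of small defect. Put
$\lambda^c(\mu)=\int\log\|df|_{E^c}\|\,d\mu$. For smooth maps, the pressure of this potential
was studied by Humbert~\cite{Hu}. We only need the following elementary inequality.

\begin{lemma}\label{l.pressure}
For every $f\in\cD_0(A)$ and $\vep>0$ there is an ergodic measure $\mu$ with
$h_\mu(f)+\lambda^c(\mu)>-\log\kappa_1-\vep$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Let $E_n$ be the set of points $\delta(ie_1+je_2)$, where $i,j$ are
integers with $0\le i\le\kappa_1^{-n}$ and $0\le j\le\kappa_2^{-n}$. The difference $w$ of
two distinct points of $E_n$ satisfies $|w|\ge\delta\ge|A^nw|$. Hence
$\kappa_1\delta\le|A^kw|\le\delta$ for some $0\le k\le n$. So $E_n$ projects injectively to
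an $(n+1,\kappa_1\delta/2)$-separated set for $A$.

For $p\in E_n$ let $I_p=h^{-1}(p+[0,\delta]e_2)$. The lengths of the forward iterates of
these arcs tend to zero uniformly, and $df|_{E^c}$ is continuous. Therefore
$$
\ell(f^nI_p)\le e^{o(n)}\|df^n|_{E^c(h^{-1}p)}\|,
$$
uniformly in $p$. For each fixed $i$, the arcs $f^nI_p$ cover the preimage of a segment of
length $\delta$, so their lengths add up to at least $c$. Thus
$$
\sum_{p\in E_n}\|df^n|_{E^c(h^{-1}p)}\|\ge e^{-o(n)}\kappa_1^{-n}.
$$
Since $h$ is a conjugacy, the topological pressure of $\log\|df|_{E^c}\|$ is at least
$-\log\kappa_1$. The variational principle completes the proof.
\end{proof}

We use the following part of \cite[Theorem B$'$]{ACW}.

\begin{theorem}[Avila, Crovisier, Wilkinson]\label{t.acw}
Let $f$ be a $C^2$ diffeomorphism, $\mu$ an ergodic hyperbolic measure with positive entropy,
and $\delta>0$. Every $C^1$ neighborhood of $f$ contains a diffeomorphism $g$ with a
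horseshoe $\Lambda$ such that:
\begin{itemize}
\item[(i)] $h_{top}(g|_\Lambda)>h_\mu(f)-\delta$;
\item[(ii)] in some chart defined on a neighborhood of $\Lambda$, the map $g$ is affine near
each point of $\Lambda$, with a linear part which does not depend on the point;
\item[(iii)] this linear part is diagonal, with distinct positive eigenvalues whose
logarithms are $\delta$-close to the Lyapunov exponents of $\mu$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p.existence}(b)]
We may assume that $\vep<|\log\kappa_1|$. Any nonempty open set $\cU\subset\cD_0(A)$ contains
a $C^2$ map $f$. Take $\mu$ from Lemma~\ref{l.pressure} with $\vep/4$ in place of $\vep$. It
is hyperbolic and has positive entropy. Let $g\in\cU$ and $\Lambda$ be given by
Theorem~\ref{t.acw} with $\delta=\vep/4$.

The coordinate axes of the chart form a dominated splitting over $\Lambda$. By uniqueness of
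dominated splittings, they coincide with the bundles $E^s,E^c,E^u$ of $g$. The coordinate $y$
which corresponds to the middle eigenvalue therefore makes $\Lambda$ center affine, with
$|\lambda+\lambda^c(\mu)|\le\vep/4$. The defect of $\Lambda$ is at most
$$
-\lambda^c(\mu)-\log\kappa_1-h_\mu(f)+\frac\vep2<\frac{3\vep}4 .
$$
Lemma~\ref{l.rounding} with $r=1$ now gives a map in $\cU$ with an arithmetic set of defect
less than $\vep$.
\end{proof}

\end{document}
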